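# Excluding Petersen from cubic graphs that contain Jaws or Starfish

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson, Seymour and Thomas proved that a theta-connected cubic graph contains no subdivision of the Petersen graph exactly when it is apex, doublecross, or the 20-vertex graph Starfish. Their computer-assisted proof has three cases: the graph contains Starfish, or a second 20-vertex graph called Jaws, or neither. We give short proofs of the first two cases, with no computer checking. We have not found a simpler proof of the third case, which is the longest, so this paper simplifies only part of their theorem.

## 1 Introduction

Graphs are finite and simple. A graph $G$ *contains* $H$ if some subgraph of $G$ is a subdivision of $H$. We call the Petersen graph *Petersen*, and write $\delta(X)$ for the set of edges with exactly one end in $X$. A cubic graph is *theta-connected* if

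- its girth is at least five;
- $|\delta(X)|\ge5$ whenever $X$ and its complement both induce subgraphs with circuits; and
- $|\delta(X)|\ge6$ whenever $X$ and its complement both have at least seven vertices.

A graph is *apex* if deleting some vertex makes it planar. It is *doublecross* if it has a plane drawing with at most two crossings, all incident with the infinite region.

For $n=4,5$, the *ring* $R_n$ consists of three disjoint circuits
$$A=a_1\cdots a_n,\qquad B=b_1\cdots b_n,\qquad C=c_1\cdots c_n,$$
its *pages*, and vertices $x_1,\dots,x_n$, its *hubs*. The hub $x_i$ is joined to $a_i,b_i,c_i$ by three *spokes*. *Starfish* is $R_5$. To obtain *Jaws* from $R_4$, subdivide $a_4a_1,b_4b_1,c_2c_3,b_2b_3$ by vertices $p,p',q,q'$ respectively, and add the edges $pp'$ and $qq'$. In the numbering of [7],
$$(a_i)=(2,1,13,14),\quad (b_i)=(4,5,17,16),\quad (c_i)=(8,7,19,20),$$
$$(x_i)=(3,6,18,15),\quad (p,p',q',q)=(9,10,11,12).$$

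Robertson, Seymour and Thomas [7] proved the following.

**1.1** *A theta-connected graph does not contain Petersen if and only if it is apex, doublecross, or isomorphic to Starfish.*

This is the structural step in the proof of Tutte's three-edge-colouring conjecture. The other steps are in [5], [1] and the recent preprint [2]. The "only if" half of 1.1 is the conjunction of three statements about a theta-connected graph $G$ not containing Petersen.

**1.2** *If $G$ contains Starfish, it is isomorphic to Starfish.*

**1.3** *If $G$ contains Jaws, it is doublecross.*

**1.4** *If $G$ contains neither, it is apex.*

We prove 1.2, 1.3 and the "if" half of 1.1. **We do not prove 1.4, so this is not a new proof of 1.1 at full strength.** The only proof of 1.4 known to us is the one in [7].

In [7], 1.2 is deduced from a splitter theorem of [6]. The proof of 1.3 there uses a general theory of "frameworks", a further extension theorem of [6], and computer-checked lists of cases. We assume no result of [6] or [7]. For 1.2 and 1.3 we need only network flows and two classical facts, 2.1 and 2.2 below.

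Several ideas are nevertheless borrowed. Lemma 2.3 is a weak form of the augmenting lemma of [6]. The regions of Jaws and the troublesome extensions of Jaws come from [7], and our arguments about bridges specialize those of its Sections 4–7. Exhibiting Petersen from one of its pentagons follows Seymour and Truemper [9].

The savings have three sources. First, viewing both graphs as rings lets one 12-vertex graph dispose of many cases at once (Section 3). Second, the extensions called Jaws(11) and Jaws(12) in [7] are excluded together, by a single augmenting step (4.3). Third, the extension called Jaws(2) is excluded by constructing a five-edge cut (6.3).

## 2 Rerouting

Until the end of Section 7, $G$ is theta-connected and does not contain Petersen. Since $G$ is cubic, $|\delta(X)|$ has the parity of $|X|$, and $|\delta(X)|\ge|X|+2$ when $X$ induces a non-null forest. In particular $G$ is three-connected.

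Let $S\subseteq G$ be a subdivision of a cubic graph $H$. The paths replacing the edges of $H$ are its *segments*. Branch vertices and segments keep their names from $H$.

An *$S$-path* is a path of positive length whose ends, but no other vertices or edges, are in $S$. Its ends are interior to segments, and it *joins* those segments. A *bridge* is either a one-edge $S$-path, or a component of $G\setminus V(S)$ together with its edges to $S$. Its vertices in $S$ are its *attachments*, and the segments containing them are its *feet*. Two paths *cross* in a path or circuit $K$ if they are disjoint, meet $K$ only at their ends, and have ends alternating along $K$.

Let $P$ be an $S$-path from $s$ on a segment $g$ to $t$ on a segment $h$. In three situations we obtain another subdivision of $H$ by adding $P$ and discarding the interior of a path.

- If $g=h$, we *reroute $g$* by discarding its part between $s$ and $t$.
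- If $g\ne h$ have a common end $v$, we *reroute $g$* by discarding its part between $s$ and $v$. Then $t$ takes the role of $v$.
- If $g,h$ are disjoint and joined by a segment $k$, we *reroute $k$* by discarding it. Then $s,t$ take the roles of its ends.

In the last two situations, the *span* of $P$ is the path of $S$ from $s$ to $t$ through $v$ or along $k$. The parts of the span that are not discarded are absorbed into the third segment at $v$, or the third segments at the ends of $k$.

The next statement is essentially due to Tutte; see [3, (3.1)].

**2.1** *By repeatedly rerouting along paths in bridges with only one foot, one can reach a subdivision in which every bridge has at least two feet.*

We also need the two-paths theorem [4], in a form immediate from [3, (3.2)].

**2.2** *Let $K$ be a circuit of a graph $F$. Then $F$ can be drawn in a disc with boundary $K$, or two paths of $F$ cross in $K$, or some $Z\subseteq V(F)\setminus V(K)$ with $|Z|\ge2$ has at most three neighbours outside $Z$.*

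**2.3** *Let $G$ contain a cubic graph $H$, and let $X\subseteq V(H)$ be such that $\delta_H(X)$ is a matching of size $k$. Suppose that either $k\le4$ and both $H[X]$ and $H\setminus X$ have circuits, or $k=5$ and both have at least seven vertices. Then there are a subdivision $S$ of $H$ and an $S$-path joining an edge $g$ of $H[X]$ to an edge $h$, where either*

- *$h$ is an edge of $H\setminus X$, or*
- *$h\in\delta_H(X)$, and its end in $X$ is neither equal nor adjacent to an end of $g$.*

*If $H[X]$ is a quadrangle or $K_{2,3}$, the first alternative holds.*

**Proof.** Given a subdivision $S$, let $S_X,S_Y$ correspond to $H[X],H\setminus X$, and call the other $k$ segments *legs*. No $k$ edges of $G$ separate $S_X$ from $S_Y$, so the flow along the legs has an augmenting path. Its portions outside $S$ are disjoint $S$-paths $P_1,\dots,P_n$. Here $P_1$ starts in $S_X$ and $P_n$ ends in $S_Y$. For $i<n$, the path $P_i$ ends on a leg, and $P_{i+1}$ starts on that leg nearer to $S_X$.

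Choose $S$ and such a sequence with $n$ minimum. If $P_1$ is not as required, it ends on a leg whose end $v\in X$ is equal or adjacent to an end of the segment where $P_1$ starts. Reroute so that the last vertex of $P_1$ takes the role of $v$. The lost part of the leg is absorbed into $S_X$, because $\delta_H(X)$ is a matching, and no other leg is shortened. Now $P_2$ starts in $S_X$. Beginning with the last $P_i$ that does so gives a shorter sequence, a contradiction.

For a quadrangle or $K_{2,3}$ the second alternative is impossible. This proves 2.3. ∎

## 3 Rings

A subdivision of Petersen consists of two disjoint circuits $K,K'$ and five disjoint paths $L_1,\dots,L_5$ between them, with ends in cyclic order $1,2,3,4,5$ on $K$ and $1,3,5,2,4$ on $K'$. We display it as
$$[\,K\mid K'\mid L_1,\dots,L_5\,],$$
naming enough vertices to trace each part. Each $L_i$ stops when it first meets $K'$.

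The graph *Garland* has vertices $u_i,v_i,w_i$ for $1\le i\le4$. Each of $u_1,u_2$ is adjacent to each of $u_3,u_4$, and likewise for the $v_i$ and the $w_i$. Its other edges are $u_3v_1,u_4v_2,v_3w_1,v_4w_2,w_3u_1,w_4u_2$.

**3.1** *$G$ does not contain Garland.*

**Proof.** Otherwise 2.3 gives a subdivision and a path from a vertex $s$ of the $u$-quadrangle to a vertex $t$ on a segment disjoint from that quadrangle. By symmetry, $s$ is on $u_1u_3$ and $t$ is on a segment at $v_3$. Then
$$[\,u_1su_3u_2u_4\mid w_2v_4v_2v_3w_1w_4\mid u_1w_3w_2,\ stv_3,\ u_3v_1v_4,\ u_2w_4,\ u_4v_2\,]$$
is a subdivision of Petersen. This proves 3.1. ∎

In a subdivided ring, a *link* of *type* $AB$ is a path of $G$ from $A$ to $B$ otherwise disjoint from the pages. Types $BC$ and $CA$ are defined similarly. By 3.1:

> $(*)$ There are no six disjoint links, listed so that their ends occur in cyclic order on every page, whose types are three different types repeated twice in the same order.

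The *gap* $i$ consists of the six spokes at $x_i,x_{i+1}$ and the edges $a_ia_{i+1},b_ib_{i+1},c_ic_{i+1}$, with indices read cyclically. A spoke *belongs* to the page that it meets, as do the edges of that page.

Suppose that a path $P$ joins segments of gap $i$ that belong to different pages and are not spokes at the same hub. Prolonging $P$ along any spoke on which it ends gives a link. Each hub supplies a link of any desired type, except that if $P$ ends on one of its spokes, the other two spokes must be used. The links from $x_i,P,x_{i+1}$ occur in this order, and can always be given three different types.

**3.2** *Let $S$ be a subdivision of $R_4$ or $R_5$. Every $S$-path has both ends on one page, or joins two segments of one gap.*

**Proof.** Let $P$ be a counterexample with ends $s,t$, and consider $R_4$ first.

Suppose that $s$ is on a spoke, say $x_2a_2$. Gaps 1 and 2 form a subdivision of $K_{3,3}$ with sides $\{x_1,x_2,x_3\}$ and $\{a_2,b_2,c_2\}$. The other segments form a tree containing $t$. In the union of $P$ and this tree, take the minimal subtree containing $s,b_1,c_3$. It is a subdivided claw attached to three pairwise disjoint edges of $K_{3,3}$, and this gives Petersen.

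Otherwise, by symmetry, $s$ is on $a_1a_2$ and $t$ is on $b_2b_3$ or $b_3b_4$. Then we have
$$[\,A\mid b_4b_3x_3c_3c_4c_1c_2x_2b_2b_1\mid a_1x_1c_1,\ stb_3,\ a_2x_2,\ a_3x_3,\ a_4x_4b_4\,].$$

Now consider $R_5$. Since $s,t$ are in no common gap, there is a hub strictly between them in each direction round the ring. Keep two such hubs, and any hubs whose spokes contain $s$ or $t$. Deleting one other hub and its spokes gives a counterexample for $R_4$. This proves 3.2. ∎

**Proof of 1.2.** Choose a subdivision $S$ of $R_5$ whose spokes have minimum total length. Suppose that an $S$-path $P$ neither has both ends on one page nor has both ends on spokes at one hub. By 3.2 it joins two segments of some gap $i$.

If they belong to different pages, then $x_i,P,x_{i+1}$ supply three different types, and the other three hubs repeat them, contrary to $(*)$. If they belong to the same page, at least one is a spoke. Rerouting the edge of that page in gap $i$ then shortens the spokes, again a contradiction.

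Hence every bridge attaches only to one page, or only to the spokes at one hub. A page together with its bridges is joined to the rest of $G$ by five edges, so it has just five vertices. A hub, together with the interiors of its spokes and their bridges, is joined to the rest by three edges, so it is a single vertex. Thus $G$ is $R_5$. This proves 1.2. ∎

## 4 Jumps on Jaws

Jaws has an automorphism $\varphi$ that exchanges the pages $A,C$, the indices $1,2$, and the indices $3,4$. It has another, $\psi$, that exchanges the indices $1,4$ and the indices $2,3$. *Images* are taken under the group they generate.

The *closed regions* of Jaws are the three pages and the four images of the pentagon $x_1a_1pp'b_1$. The *open regions* are the paths
$$x_2a_2a_1x_1c_1,\qquad c_1x_1b_1b_2x_2a_2,\qquad a_2x_2c_2c_1x_1,\qquad x_2a_2a_3x_3$$
and their images, eight paths in all. The edges $x_2a_2,x_1c_1$ are *twins*, and so are $x_3a_3,x_4c_4$. These four edges are *special*.

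The closed regions tile a disc bounded by
$$a_2a_1x_1b_1b_2x_2c_2c_1c_4c_3x_3b_3b_4x_4a_4a_3 .$$
Drawing the special edges outside the disc, each crossing its twin, gives a doublecross drawing of Jaws.

From now on $J$ denotes a subdivision of Jaws in $G$. The *exceptional* pairs of edges are $\{a_1a_2,x_1b_1\}$, $\{pa_1,x_1c_1\}$ and their images.

**4.1** *If a $J$-path joins $g$ and $h$, then some region contains both, or $\{g,h\}$ is exceptional.*

**Proof.** Let $P$ be a counterexample, from $s$ on $g$ to $t$ on $h$. Count $pp'$ as part of gap 4 and $qq'$ as part of gap 2. A path ending on one of these edges can be prolonged to either of its ends, so 3.2 puts $g,h$ in a common gap. By symmetry this is gap 1 or gap 4.

*(1) It is not gap 1.*

Suppose it is. The first three open regions displayed above show that neither $g$ nor $h$ is special, and that they belong to different pages. Using $\varphi$, assume that $g$ is $a_1a_2$ or $x_1a_1$. Then $h\ne x_1b_1$, since $P$ is a counterexample.

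If $h$ is $c_1c_2$ or $x_2c_2$, take links of types $AB,BC,CA,AB,BC,CA$ from $pp',x_1,P,x_2,x_3,x_4$. If $h$ is $b_1b_2$ or $x_2b_2$, take types $BC,AB,CA,BC,AB,CA$ from $x_1,P,x_2,qq',x_3,x_4$. Both contradict $(*)$. This proves (1).

So $g,h$ are in gap 4. They are not spokes at one hub, since any two adjacent edges share a region.

Suppose that $g$ belongs to $C$, and that $h$ belongs to $B$ or equals $pp'$. Then $P$ gives a link of type $BC$, and $x_4,x_1$ supply the other two types. The links from $x_4,P,x_1,x_2,qq',x_3$ can therefore be chosen to contradict $(*)$.

Suppose that $g=c_4c_1$ and $h$ belongs to $A$. Using $\psi$, assume that $h$ is $pa_1$ or $x_1a_1$. Then $pp',P,x_1,x_2,x_3,x_4$ supply types $AB,CA,BC,AB,CA,BC$, contrary to $(*)$.

The remaining cases do not use $qq'$, so we may also exchange $A$ and $B$. Up to this exchange and $\psi$, they are as follows.

- $g=a_4p$, and $h$ is $p'b_1$ or a spoke at $x_1$. We have
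$$[\,A\mid b_2x_2c_2c_1c_4x_4b_4b_3\mid stb_1b_2,\ pp'b_4,\ a_2x_2,\ a_3x_3b_3,\ a_4x_4\,],$$
where the first path passes through $x_1$ if necessary.
- $g=x_4a_4$ and $h=x_1b_1$. We have
$$[\,A\mid stb_1p'b_4x_4\mid a_4s,\ pp',\ a_1x_1c_1c_4x_4,\ a_2x_2b_2b_1,\ a_3x_3b_3b_4\,].$$
- $g=x_4a_4$ and $h=x_1c_1$. We have
$$[\,A\mid tx_1b_1b_2b_3b_4x_4c_4c_1\mid a_4st,\ pp'b_4,\ a_1x_1,\ a_2x_2c_2c_1,\ a_3x_3b_3\,].$$
- $g=x_4a_4$ and $h=x_1a_1$. Reroute the edge $a_4a_1$ of $R_4$ along $P$. The old path $p'pa_1$ now joins $b_4b_1$ to $a_1a_2$, contrary to 3.2.

This proves 4.1. ∎

**4.2** *There are no two disjoint $J$-paths, one joining $x_2a_2$ to $x_1b_1$, and the other joining $x_1c_1$ to $b_1b_2$ or $b_2x_2$.*

**Proof.** If their ends, in the order mentioned, are $y,m$ and $t,s$, we have
$$[\,ya_2a_3x_3c_3c_2x_2\mid tsb_1b_4x_4c_4c_1\mid ymb_1,\ a_2a_1x_1t,\ a_3a_4x_4,\ x_3b_3b_2s,\ c_2c_1\,].$$
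The second circuit passes through $b_2$ when $s$ is on $b_2x_2$. This proves 4.2. ∎

**4.3** *For every $J$, the two segments joined by a $J$-path lie in a common region.*

**Proof.** Let $H$ be obtained from Jaws by deleting $x_1,a_1$, and adding a quadrangle $U=u_1u_2u_3u_4$ with edges $u_1p,u_2c_1,u_3b_1,u_4a_2$. A path joining an exceptional pair produces a subdivision of $H$. By 4.1 it suffices to show that $G$ does not contain $H$.

We use the following table. Beside each edge are those other edges of Jaws, not incident with $x_1$ or $a_1$, to which 4.1 allows it to be joined.

| Edge | Possible partners |
|---|---|
| $pa_1$ | $a_2a_3,\ a_3a_4,\ a_4p,\ pp',\ p'b_1$ |
| $a_1a_2$ | $a_2a_3,\ a_3a_4,\ a_4p,\ x_2a_2$ |
| $x_1b_1$ | $pp',\ p'b_1,\ b_1b_2,\ b_2x_2,\ x_2a_2$ |
| $x_1c_1$ | $b_1b_2,\ b_2x_2,\ x_2a_2,\ x_2c_2,\ c_2c_1,\ c_1c_4,\ c_4x_4$ |
| $a_2a_3$ | $a_3a_4,\ a_4p,\ a_3x_3,\ x_2a_2$ |
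| $x_2a_2$ | $b_1b_2,\ b_2x_2,\ x_2c_2,\ c_2c_1,\ c_2q,\ a_2a_3,\ a_3x_3$ |

*(1) Given a subdivision of $H$, there are no three disjoint paths, from $c_1$ to $p'$, from $b_1$ to $x_4$, and from $x_2$ to $x_3$, otherwise disjoint from $B$, $C$, $qq'$ and the spokes from $x_2,x_3,x_4$ to $B\cup C$.*

Such paths would give
$$[\,C\mid x_2\cdots x_3b_3q'b_2\mid c_1\cdots p'b_4b_3,\ c_2x_2,\ qq',\ c_3x_3,\ c_4x_4\cdots b_1b_2\,].$$
This proves (1). Whenever we apply (1), the first path will be $c_1u_2u_1pp'$.

*(2) Let $S$ be a subdivision of $H$. An $S$-path from $U$ to a segment disjoint from $U$ joins one of the pairs $(u_2u_3,x_2a_2)$, $(u_3u_4,x_2a_2)$, $(u_4u_1,a_2a_3)$.*

Let its ends be $s\in U$ and $t$. Deleting either $u_1u_2$ or $u_3u_4$ leaves a subdivision of Jaws. Prolonging the path along the deleted segment when necessary, we see that $t$ lies on a common partner of

- $pa_1$ and $x_1c_1$, if $s$ is on $u_1u_2$;
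- $x_1b_1$ and $x_1c_1$, if $s$ is on $u_2u_3$;
- $x_1b_1$ and $a_1a_2$, if $s$ is on $u_3u_4$;
- $pa_1$ and $a_1a_2$, if $s$ is on $u_4u_1$.

Besides the pairs claimed, the table leaves three possibilities.

If $s$ is on $u_4u_1$ and $t$ is on $a_3a_4$ or $a_4p$, then $b_1u_3u_4sta_4x_4$ and $x_2a_2a_3x_3$ contradict (1).

If $s$ is on $u_2u_3$ and $t$ is on $b_1b_2$, take the subdivision of Jaws in which $u_2,u_1,t$ play the roles of $x_1,a_1,b_1$. The old path $u_4u_3b_1$ joins $a_1a_2$ to $p'b_1$, contrary to the table.

If $s$ is on $u_2u_3$ and $t$ is on $b_2x_2$, we have
$$[\,U\mid b_1b_2tx_2c_2c_1c_4x_4b_4\mid u_1pa_4a_3x_3b_3b_2,\ u_2c_1,\ st,\ u_3b_1,\ u_4a_2x_2\,].$$
This proves (2).

Suppose that $G$ contains $H$. The last two pairs in (2) give isomorphic extensions of $H$. So by 2.3, $G$ contains a graph $H'$ obtained from $H$ by adding an edge $my$, where $y$ subdivides $x_2a_2$ and $m$ subdivides $u_2u_3$ or $u_3u_4$.

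Apply 2.3 to $H'$ with
$$X=V(H')\setminus\{u_1,u_2,u_3,u_4,a_2,m,y\}.$$
We obtain a path $P$ from $s$ on an edge $g$ of $H'[X]$ to $t$ on an edge $h$. By (2), $h$ is neither on $U$ nor equal to $my$. Now apply the table to the subdivision of Jaws that omits $my$ and $u_3u_4$. The condition on $g$ in 2.3 rules out $h=u_1p$, $u_3b_1$ and $a_2a_3$. The following cases remain.

- $h=u_2c_1$, and $g$ is $b_1b_2$ or $b_2x_2$. Then $P$ and the path $ym$ (or $ymu_3$) contradict 4.2.
- $h=u_4a_2$, and $g$ is $a_3a_4$ or $a_4p$. Then $b_1u_3u_4tsa_4x_4$ and $x_2a_2a_3x_3$ contradict (1).
- $h$ is $a_2y$ or $yx_2$, and $g=a_3x_3$. Then $b_1u_3u_4a_2a_3a_4x_4$ and $x_2tsx_3$ contradict (1).
- $h=a_2y$, and $g$ is one of $b_1b_2,b_2x_2,x_2c_2,c_2c_1,c_2q$. In the subdivision of $H$, reroute $x_2b_2$ or $x_2c_2$ along $P$, so that $t$ takes the role of $x_2$. Now $y$ lies on the other of these two spokes, and $my$ contradicts (2).

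This proves 4.3. ∎

## 5 Bridges and crosses

Every region is an induced subgraph of Jaws, and every vertex is in a closed region. Special edges occur in regions only as end-edges of open regions. Two more properties can be read from the list of regions.

**(R1)** Two edges that lie together in two different regions are twins.

**(R2)** Suppose that every two of three edges share a region, but no region contains all three. Then they are the three edges at a vertex, or an image of $\{x_1a_1,x_1b_1,x_2a_2\}$.

For (R2), if none of the edges is special, they correspond to three pairwise neighbouring regions of the drawing, and every such triple surrounds a vertex. If one of them is $x_2a_2$, the other two must be $\{a_1a_2,a_2a_3\}$, $\{x_2b_2,x_2c_2\}$ or $\{x_1a_1,x_1b_1\}$.

**5.1** *For every $J$, all the feet of any one bridge lie in a common region.*

**Proof.** Otherwise choose a minimal set of its feet lying in no region. By 4.3 this set has at least three members. If it had four or more, every two would share two regions, contrary to (R1). So it is a triple as in (R2).

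Suppose that it is $\{x_1a_1,x_1b_1,x_2a_2\}$. Reroute $a_1a_2$ along a path of the bridge from $x_1a_1$ to $x_2a_2$. The rest of the bridge includes a path from the new $a_1a_2$ to $x_1b_1$, contrary to 4.3. Thus this triple and its images occur for no $J$.

So the triple consists of the edges at a vertex $v$. Then $G$ contains Jaws with $v$ replaced by $K_{2,3}$. Apply 2.3 to this $K_{2,3}$, and delete from the subdivision the claw of $K_{2,3}$ on which the new path starts. We obtain a subdivision of Jaws with a bridge whose feet include the three edges at $v$ and a fourth edge $h$.

By 4.3, (R2) and the previous paragraph, $h$ shares a region with each pair of edges at $v$. These three regions are distinct, and one is closed. It shares two edges with each of the others, contrary to (R1). This proves 5.1. ∎

Write
$$d=x_1b_1,\qquad e=x_2a_2,\qquad f=x_1c_1.$$
A *crossed pair* consists of two $J$-paths that both join $d$ to $e$ and cross in the region $c_1x_1b_1b_2x_2a_2$. We use the same term for images of this configuration.

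**5.2** *Let $P,Q$ be $J$-paths crossing in a region $K$. Suppose that each joins two distinct segments that are not twins. Then $P,Q$ form a crossed pair.*

**Proof.** Let $P$ join $g,h$.

Suppose first that $g,h$ have a common end $v$, and let $\ell$ be the third edge there. We may assume that $Q$ has one end on the part of $g$ in the span of $P$, and its other end on $j\ne g$. Reroute $g$ along $P$. The discarded path and $Q$ lie in a bridge whose feet include $g,\ell,j$. By 5.1, a region other than $K$ contains $g,j$. Hence they are twins, a contradiction.

Suppose next that an edge $k$ of $K$ joins $g$ to $h$. Then $k$ is not special. Let $\ell,\ell'$ be the third edges at its ends, with $\ell$ adjacent to $g$. Let $j$ contain the end of $Q$ outside the span, and reroute $k$ along $P$.

If the other end of $Q$ was on $k$, we obtain a bridge whose feet include $\ell,\ell',j$. A region containing these also contains $k$, because regions are induced. It therefore shares $k,j$ with $K$, contrary to (R1).

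Otherwise we may assume that this end was on $g$. Then $Q$ now joins $\ell$ to $j$, where $j\ne g,k$. Every two of $k,\ell,j$ share a region, and by (R1) no region contains all three. By (R2), up to symmetry $\{k,\ell\}=\{x_1a_1,x_1b_1\}$ and $j=e$. But then $g=f$, so $Q$ originally joined twins, a contradiction.

The same arguments apply to $Q$. Hence $K$ is $B$ or an open region of length five. In the latter case 4.2 shows that $P,Q$ form a crossed pair.

If $K=B$, each of $P,Q$ joins opposite sides of the quadrangle $b_1b_2b_3b_4$. Whether they use the same sides or different ones, $B\cup P\cup Q$ includes disjoint paths from $b_1$ to $b_3$ and from $b_2$ to $b_4$. Since it is connected, it also includes a path between them, from $u$ to $v$ say. We have
$$[\,ub_1x_1a_1a_2x_2b_2v\mid x_3a_3a_4x_4c_4c_3\mid ub_3x_3,\ x_1c_1c_4,\ a_2a_3,\ x_2c_2c_3,\ vb_4x_4\,].$$
This proves 5.2. ∎

## 6 Crossed pairs

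For a set $\Sigma$ of segments, let $W(\Sigma)$ be the set of edges of $G$ lying in those segments or in bridges all of whose feet are in $\Sigma$. Let $\Sigma_1$ consist of the special segments, and $\Sigma_2$ of all the spokes. The *weight* of $J$ is $(|W(\Sigma_1)|,|W(\Sigma_2)|)$, ordered lexicographically.

A $J$-path is *short* if it joins two distinct segments of an open region, and these are adjacent or are joined by an edge of that region.

**6.1** *Every short path admits a rerouting that reduces the weight. Also, let $P$ be a $J$-path with both ends on a segment $g$, lying in a bridge $D$. Rerouting along $P$ does not enlarge $W(\Sigma)$ if either*

- *$g\notin\Sigma$, or*
- *all feet of $D$ are in $\Sigma$.*

*In the second case, $W(\Sigma)$ becomes smaller if the discarded path contains an attachment of a bridge with a foot outside $\Sigma$.*

**Proof.** For a short path with an end on a special segment, take $\Sigma=\Sigma_1$. For any other short path, take $\Sigma=\Sigma_2$. The list of open regions shows that we can reroute a segment outside $\Sigma$, shortening a member of $\Sigma$ and lengthening none.

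Every edge outside $W(\Sigma)$ stays outside. Indeed, the new path lies in a segment outside $\Sigma$, and the discarded path attaches to such a segment. Meanwhile, the lost part of the shortened segment leaves $W(\Sigma)$. When $\Sigma=\Sigma_2$, the same reasoning shows that $W(\Sigma_1)$ does not grow. This proves the first assertion.

Under either condition of the second assertion, edges outside $W(\Sigma)$ again stay outside. Under the final hypothesis, the discarded path becomes part of a bridge with a foot outside $\Sigma$, and so leaves $W(\Sigma)$. This proves 6.1. ∎

A *$gh$-bridge* is a bridge whose feet are exactly $g$ and $h$. Call $J$ *tidy* if

- every bridge has at least two feet;
- there is no short path; and
- when $g,h$ are twins, only attachments of $gh$-bridges lie between two attachments of one $gh$-bridge on $g$.

By 2.1 and 6.1, some subdivision of minimum weight is tidy. In a tidy subdivision, a bridge with all its feet in an open region is an $ef$-bridge or a $de$-bridge, up to images.

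We order the segments $d$, $f$ and $x_1a_1$ starting from $x_1$, and order $e$ starting from $a_2$.

**6.2** *Let $J$ be tidy, with no bridge joining $f$ to $x_2b_2$. Then the $ef$-bridges are single edges, and their ends occur in the same order on $e$ and on $f$.*

**Proof.** Only $ef$-bridges attach to $f$, and only these and $de$-bridges attach to $e$. The attachments of $de$-bridges divide $e$ into intervals. By tidiness, each $ef$-bridge meets just one interval.

We claim that bridges from earlier intervals attach earlier on $f$. Otherwise there are disjoint $J$-paths $mm'$ and $nn'$ from $e$ to $f$, and $yz$ from $e$ to $d$, with $m,y,n$ in order on $e$ and $n'$ before $m'$ on $f$. They give
$$[\,a_1x_1n'nyma_2\mid p'b_1b_2x_2c_2c_1c_4x_4b_4\mid a_1pp',\ nx_2,\ yzb_1,\ mm'c_1,\ a_2a_3x_3b_3b_2\,].$$

Now take the $ef$-bridges of one interval, together with the minimal subpaths of $e$ and $f$ containing their attachments. By the claim, this subgraph, if non-null, is joined to the rest of $G$ by four edges. It therefore has no circuit, and has just two vertices. This proves 6.2. ∎

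**6.3** *No subdivision of Jaws in $G$ has a crossed pair.*

**Proof.** Suppose otherwise, and choose $J$ of minimum weight with a crossed pair on $d,e$. Let its paths be $P_1$, with ends $m_1,y_2$, and $P_2$, with ends $m_2,y_1$. Here $m_1$ precedes $m_2$ on $d$, and $y_1$ precedes $y_2$ on $e$.

Consider rerouting along a path that is disjoint from $P_1\cup P_2$ and has both ends on one segment. A crossed pair remains: prolong $P_1,P_2$ along the discarded path as needed, in opposite directions if both end there. By 2.1 and 6.1, we may therefore assume that every bridge has at least two feet.

*(1) $P_1$ and $P_2$ lie in $de$-bridges.*

Otherwise, by 5.1, some path $R$ runs from the interior of one of them to $f$, $b_1b_2$ or $b_2x_2$, and otherwise avoids $J\cup P_1\cup P_2$.

Unless $R$ runs from $P_1$ to $f$, its union with a suitable part of the path it meets is a short path crossing the other path. This contradicts 5.2. If $R$ runs from $P_1$ to $f$, reroute $d$ along $R$ and the part of $P_1$ ending at $m_1$. This reduces the weight, and the remainder of $P_1$ forms a crossed pair with $P_2$, a contradiction. This proves (1).

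*(2) $J$ is tidy.*

The third condition follows from 6.1 and our initial observation. Suppose that $P$ is short. By (1) it avoids $P_1\cup P_2$. The rerouting in 6.1 must destroy the crossed pair, so the span of $P$ contains one of $m_1,m_2,y_1,y_2$.

If $P$ lies in the region containing $d,e$, it crosses $P_1$ or $P_2$, contrary to 5.2. Otherwise $P$ has an end on $e$, and rerouting absorbs $y_1$ or $y_2$ into $a_1a_2$, $a_2a_3$ or $x_2b_2$. The first two outcomes contradict 4.3. In the third, $P_1,P_2$ still cross, but $P_1$ now joins $d$ to $x_2b_2$, contrary to 5.2. This proves (2).

By 4.2 no bridge joins $f$ to $x_2b_2$, so 6.2 applies. Call a bridge with all its feet in the pentagon $x_1a_1pp'b_1$ *near* if its feet are $x_1a_1$ and $d$, and *far* otherwise. Let $z$ be the first attachment of a far bridge on $d$, or $b_1$ if there is none. Define $z'$ on $x_1a_1$ similarly, with default value $a_1$. By 5.2, all attachments of near bridges precede $z$ on $d$ or precede $z'$ on $x_1a_1$.

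*(3) No crossed pair lying in $de$-bridges has an end after $z$ on $d$.*

For this claim, label an arbitrary such pair as above, and suppose that $z$ precedes $m_2$. A far bridge includes a path from $z$ to a vertex $w$ on $pa_1$, $pp'$ or $p'b_1$. We have
$$[\,x_1m_1y_2y_1a_2a_1\mid pp'b_1b_2x_2c_2c_3x_3a_3a_4\mid L,\ y_2x_2,\ y_1m_2b_1,\ a_2a_3,\ x_1c_1c_4x_4b_4b_3b_2\,].$$
Here $L$ is the path from $z$ to $w$, prolonged back to $m_1$ if $z$ follows $m_1$, and forward to $p$ if $w$ is on $pa_1$. This proves (3).

*(4) No $de$-bridge has attachments on both sides of $z$ on $d$.*

Suppose that $D$ does. If $D$ contains neither $P_1$ nor $P_2$, reroute $d$ through $D$, discarding $z$. A crossed pair remains and the weight decreases, a contradiction.

Otherwise take a path $R$ in $D$ from an attachment after $z$ to the first vertex of $P_1\cup P_2$ that it meets. By (3), $m_1,m_2$ precede $z$, and $R$ does not end on $P_2$. Reroute $d$ along $R$ and the part of $P_1$ ending at $m_1$. The discarded path contains $m_2$ and $z$. With $P_2$ and the far bridge at $z$, it yields a path joining $e$ to $pa_1$, $pp'$ or $p'b_1$, contrary to 4.3. This proves (4).

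Call a $de$-bridge *early* if its attachments on $d$ precede $z$. By (3) and (4), $P_1,P_2$ lie in early bridges. Moreover, on $e$, the attachments of early bridges precede those of all other $de$-bridges. Let $y$ be the last attachment of an early bridge on $e$. Let $X$ consist of

- the vertices of $d$ before $z$, and those of $x_1a_1$ before $z'$;
- the vertices of all near and early bridges;
- the interior vertices of $e$ up to and including $y$; and
- the ends on $f$ of the $ef$-bridges that meet $e$ before $y$.

By 6.2, $X$ meets $f$ in an initial subpath. Thus exactly five edges leave $X$: one on each of $d$, $f$ and $x_1a_1$, and two on $e$.

The set $X$ contains $x_1$ and the circuit $m_1m_2y_1y_2$, which avoids $x_1$ and has length at least five. So $|X|\ge7$ by parity. Its complement also has at least seven vertices, contrary to theta-connectivity. This proves 6.3. ∎

## 7 The drawing

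**7.1** *Suppose that every bridge of $J$ has at least two feet. Let $K$ be a closed region, and let $\mathcal D$ be the set of bridges with all feet in $K$. Then $K\cup\bigcup\mathcal D$ can be drawn in a disc with boundary $K$. The same holds when $\mathcal D$ is the set of $de$-bridges and $K$ is the path $x_1b_1b_2x_2a_2$ closed by a new edge.*

**Proof.** Apply 2.2. Suppose that a set $Z$ as there exists; its vertices have the same neighbours in $G$. Add to $Z$ each outside vertex with at least two neighbours in $Z$. At most three edges leave the resulting set, and both it and its complement have at least two vertices. This is impossible.

So suppose that paths $P,Q$ in members of $\mathcal D$ cross in $K$. Choose them so that as few as possible have both ends on one segment. By 5.2 and 6.3, we may assume that the ends $s_1,s_2$ of $P$ lie on one segment $g$. An end $v$ of $Q$ lies between them.

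Suppose that some path in the bridge of $P$ runs from the interior of $P$ to another segment, avoiding $Q$. With a suitable part of $P$ it would cross $Q$, contrary to our choice. The same applies to $Q$ if both its ends are on $g$. Since every bridge has at least two feet, it follows that $Q$ joins $g$ to a segment $j\ne g$. It also follows that some path, otherwise avoiding $J\cup P\cup Q$, joins an interior vertex $v'$ of $P$ to an interior vertex $r$ of $Q$.

The union of these three paths with $J$ is a subdivision of a cubic graph. In that graph, $\{v,v'\}$ and $\{s_1,s_2,r\}$ induce $K_{2,3}$. Apply 2.3, keeping the same names in the new subdivision. Since $v,v'$ are interchangeable, we obtain a path $R$ from a segment at $v'$ to a segment $j'\ne g$ of Jaws. By 5.1, $j'$ lies in the unique region containing $g,j$.

Using $R$, we can reach $j'$ from either $s_1$ or $s_2$ while avoiding $Q$. One of these two paths crosses $Q$. By 5.2 and 6.3, $g,j'$ must be twins. Hence $g=e$, $j=d$ and $j'=f$.

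Let $s_2$ be nearer $x_2$ than $s_1$ is. Reroute $d$ along the path that follows $R$ from $f$, continues to $r$ within the claw at $v'$, and then follows $Q$ to $d$. That claw includes a path to $s_2$ from a vertex before $r$ on the new $d$. This path and $rv$ form a crossed pair, contrary to 6.3. This proves 7.1. ∎

**Proof of 1.3.** Choose a tidy $J$, and draw it as at the start of Section 4. By 7.1, the bridges of each closed region can be drawn inside that region. By 5.1 and tidiness, every remaining bridge is an $ef$-bridge or a $de$-bridge, up to images.

Consider the twins $e,f$. By 4.2 and symmetry, we may assume that no bridge joins $f$ to $x_2b_2$. Place their crossing on the edge of $e$ incident with $a_2$ and the edge of $f$ incident with $x_1$.

All interior vertices of $e$ now lie on the face bordered by $x_1b_1b_2x_2$. By 7.1 we can draw the $de$-bridges in that face. All interior vertices of both $e$ and $f$ lie on the face bordered by $x_2c_2c_1$. By 6.2 we can draw the $ef$-bridges there.

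Treat the other twins independently in the same way. This draws all of $G$, adds no crossing, and puts nothing in the infinite region. Thus $G$ is doublecross. This proves 1.3. ∎

## 8 The converse

We use the theorem of Sachs [8] that every piecewise-linear embedding of Petersen in the three-sphere has two disjoint circuits with odd linking number. The argument for apex graphs below is standard.

**8.1** *Apex graphs, doublecross graphs and Starfish do not contain Petersen.*

**Proof.** It suffices to embed each so that all linking numbers of disjoint circuits vanish.

For an apex graph, draw the planar part in a plane and put the remaining vertex above it. Of two disjoint circuits, one lies in the plane and bounds a disc below it.

For a doublecross drawing, two disjoint circuits that cross must cross exactly twice, so assume that there are two crossings. At each, select a corner of the infinite region. Looking into these corners, raise the left strand at the first crossing and the right strand at the second. Two disjoint circuits that cross divide the sphere of the drawing into four lunes, and both selected corners lie in the same lune. Hence the same circuit passes over at both crossings, and the linking number is zero.

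For Starfish, take three discs with a common boundary circle and disjoint interiors. Put the hubs on the circle, and one page with its spokes in each disc. Every two of the discs bound a ball whose interior misses the graph. So a circuit using at most two discs bounds a disc otherwise disjoint from the graph. A circuit using all three passes through at least three hubs. There are only five hubs, so no two such circuits are disjoint. This proves 8.1. ∎
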